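\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\lk}{{\rm Lk}}

\begin{document}

\title{Rigidity of the complex of ellipses in a translation surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ellipses and strips that are immersed in a translation surface and meet at
least three cone points form a two dimensional polygonal complex. Broughton and
Judge showed that this complex, with each vertex labelled by its eccentricity
and direction, determines the surface up to homothety. We show that no labels
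are needed to determine the surface up to affine equivalence. We also find all
of the isomorphisms between two such complexes. Each is induced by an affine
map, except when the surface is a staircase of parallelograms, and then there
is an explicit family of additional automorphisms. The results hold for
infinite covers as well. The 1-skeleton alone does not determine the surface.
\end{abstract}

\maketitle

\section{Introduction}

A translation surface $X$ is locally modelled on the plane, with translations
as changes of coordinates. The group $GL_2(\R)$ acts on these surfaces, and its
orbits are the affine equivalence classes. It is natural to ask which
combinatorial objects attached to $X$ remember its orbit.

Broughton and Judge \cite{BJ} built one candidate out of ellipses. The ellipse
interiors and strips that are immersed in $X$ and meet at least three
noncollinear cone points form a polygonal 2-complex $\Scal_3(X)$. Its vertices
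are the maximal strips and the ellipses that meet at least five cone points.
The main theorem of \cite{BJ} says that if a homeomorphism
$\Phi:\Scal_3(X)\to\Scal_3(X')$ sends every vertex to a homothetic copy of
itself, then $X$ and $X'$ are homothetic. The hypothesis prescribes a point of
the closed hyperbolic plane for each of infinitely many vertices.

We remove this hypothesis. As in \cite{BJ}, each surface is a finite or infinite
cover of a closed translation surface from which a finite nonempty set of cone
points has been deleted.

\begin{thm}\label{Main}
Let $\Phi$ be any homeomorphism from $\Scal_3(X)$ onto $\Scal_3(X')$. Then there
is an affine homeomorphism $\psi:X\to X'$. It can be chosen so that $\Phi(U)$ is
homothetic to $\psi(U)$ for each vertex $U$.
\end{thm}

One might expect $\Phi$ to agree with $\psi$ on cells. This can fail, and we
determine exactly how. A {\em staircase} of $X$ is a tiling by parallelograms,
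with corners at the cone points, in which each row and each column closes up
after at most two tiles. The once-punctured torus and the L-shaped surfaces of
genus two have staircases. A staircase cuts $\Scal_3(X)$ into two halves, and
rotating each tile by $\pi$ gives an involution of $X$ that fixes the cut.
Applying this involution to one half only gives a homeomorphism of $\Scal_3(X)$
that we call a {\em flip}. Any set $W$ of staircases can be flipped
simultaneously, and this gives an automorphism $F_W$ of the cell complex (see
\S\ref{SectionStaircases}).

\begin{thm}\label{Classification}
For each isomorphism of cell complexes $\Phi:\Scal_3(X)\to\Scal_3(X')$ there is
a unique set $W$ of staircases of $X$ and a unique affine homeomorphism
$\psi:X\to X'$ such that $\Phi\circ F_W$ is the isomorphism induced by $\psi$.
\end{thm}

In particular, the automorphism group of $\Scal_3(X)$ is the affine group of $X$
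if and only if $X$ has no staircase. In all cases the automorphisms recover the
projective Veech group. It also follows that the hypothesis of \cite{BJ} only
needs to be checked at three vertices. See \S\ref{SectionProofs}.

The proof rests on a second rigidity theorem. The {\em visibility graph}
$\Vcal(\tilde X)$ has a vertex for each cone point of the universal cover
$\tilde X$ and an edge for each saddle connection.

\begin{thm}\label{Visibility}
Each graph isomorphism $\Vcal(\tilde X)\to\Vcal(\tilde X')$ is induced by a
unique affine homeomorphism $\tilde X\to\tilde X'$.
\end{thm}

The isomorphism is not assumed to respect the deck groups, the order of the
edges at a vertex, or the crossing of edges.

Finally, the 2-cells cannot be omitted from Theorem \ref{Main}.

\begin{thm}\label{Skeleton}
There are translation surfaces of genus $1$ and genus $28$ whose complexes have
isomorphic 1-skeletons.
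\end{thm}

The closest earlier result, apart from \cite{BJ}, is due to Disarlo, Randecker,
and Tang \cite{DRT} and independently to Pan \cite{Pan}. Building on Duchin,
Leininger, and Rafi \cite{DLR}, they proved that isomorphisms of saddle
connection complexes are affine. Their complex records which saddle connections
of a closed surface cross. Crossings are not part of the data in $\Scal_3(X)$ or
in $\Vcal(\tilde X)$. Much of our work goes into recovering them, and the group
action, so that \cite{DRT} can be applied as the last step. For lattice
surfaces, Dowdall, Durham, Leininger, and Sisto \cite{DDLS} proved a related
quasi-isometric rigidity theorem for the extension of the Veech group. The
projection of $\Scal_3(X)$ to the hyperbolic plane gives the tessellation of
Veech \cite{Veech} and Bowman \cite{Bowman}.

From \cite{BJ} we take the local structure of the complex, and also the plan of
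passing through links to a bijection of cone points. We do not use the lifting
argument of \cite[\S\S 8, 15]{BJ}. Indeed, Theorem 15.4 of the arXiv version of
that paper asserts in addition that $\Phi$ is itself induced by a homothety, and
flips are counterexamples to this additional assertion.

\vspace{.3cm}

\paragraph{{\bf Outline of paper}}
In \S\ref{SectionPrelim} and \S\ref{SectionComplex} we collect facts about
saddle connections and about the complex. In \S\ref{SectionLink} we show that an
isomorphism matches the corners of triangles consistently, except near two kinds
of cylinders. In \S\ref{SectionStaircases} we show that flips account for each
inconsistency. In \S\ref{SectionFrontier} we lift a consistent isomorphism to
the visibility graphs. In \S\ref{SectionOrder} we recover the angular order at a
cone point, and in \S\ref{SectionVisibility} we prove Theorem \ref{Visibility}.
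These two sections depend only on \S\ref{SectionPrelim}. Theorems \ref{Main} and
\ref{Classification} are proved in \S\ref{SectionProofs}, and Theorem
\ref{Skeleton} is proved in \S\ref{SectionSkeleton}.

\vspace{.3cm}

\paragraph{{\bf Notation}}
A prime denotes the corresponding object for $X'$.

\vspace{.2cm}

\begin{tabular}{lll}
$\Sigma$ & \S\ref{SectionPrelim} & cone points of $\tilde X$\\
$\Pi$, $G$ & \S\ref{SectionPrelim} & deck groups of $\tilde X$ over $X$ and over $Y$\\
$N_x$ & \S\ref{SectionPrelim} & link of $x$ in the visibility graph\\
$\theta$, $\delta$, $r$ & \S\ref{SectionPrelim} & angle, direction, and length on $N_x$\\
$Z(U)$, $[U]$ & \S\ref{SectionComplex} & cone points met by $U$, shape of $U$\\
$\Dcal_p$ & \S\ref{SectionComplex} & Delaunay decomposition for the shape $p$\\
$\phi_Q$ & \S\ref{SectionLink} & map on the corners of a quadrilateral $Q$\\
$F_W$ & \S\ref{SectionStaircases} & flip along a set of staircases
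\end{tabular}


\section{Preliminaries on translation surfaces}\label{SectionPrelim}

The following assumption is in force throughout.

\begin{ass}
The surface $X$ is a connected cover of a surface $Y$, and $Y$ is obtained from
a closed translation surface by deleting a finite nonempty set that contains the
singularities.
\end{ass}

Let $\Sigma$ be the set of points added to $\tilde X$ by metric completion. We
call these the {\em cone points}. Let $\Pi\subset G$ be the deck groups of
$\tilde X$ over $X$ and over $Y$. Affine maps may reverse orientation, and
homotheties may have negative ratio.

A {\em saddle connection} is a straight segment that joins two cone points and
contains no other. A {\em triangle} is a Euclidean triangle in the completion of
$\tilde X$ that meets $\Sigma$ exactly in its corners. We use the following
standard facts; see \cite{MS}, \cite{MT}, \cite{DRT}.
\begin{itemize}
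\item Modulo $G$, there are finitely many saddle connections of bounded length,
and finitely many in each direction.
\item The discs in $\tilde X$ have bounded radius. Hence each angular sector at a
cone point contains a saddle connection.
\item Each saddle connection separates $\tilde X$. Three saddle connections that
join three cone points in pairs bound a triangle.
\item The interior of a triangle embeds in $Y$, because when two translates of a
planar triangle overlap, one contains a corner of the other. Hence triangles
have bounded area.
\item Each family of noncrossing saddle connections in $Y$ extends to a
triangulation. The number of triangles depends only on $Y$.
\end{itemize}

Let $xy$ be a saddle connection, and let $\alpha$ be a vector that is parallel to
no saddle connection. Push $xy$ in the direction $\alpha$. Since $Y$ has no
cylinder in this direction, some interior point of the segment reaches a cone
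point. If $z$ is a first cone point reached, then $xyz$ is a triangle. We call
$z$ an {\em $\alpha$-apex} of $xy$.

For $x\in\Sigma$, let $N_x$ be the subgraph of $\Vcal(\tilde X)$ spanned by the
neighbours of $x$. Thus $u\sim v$ in $N_x$ if and only if $xuv$ is a triangle.
Let $r(u)$ be the length of $xu$. Let $\theta(u)\in\R$ be its angle at $x$,
normalized to equal the argument of the vector $\overrightarrow{xu}$ modulo
$2\pi$. Let $\delta(u)\in\R/\pi\Z$ be the class of $\theta(u)$. The function
$\theta$ is injective with dense image, and $r$ is bounded below. Let $c$
generate the stabilizer of $x$ in $G$.

\begin{lem}\label{LinkFacts}
There are constants $A$ and $M$ such that the following hold in $N_x$.
\begin{enumerate}
\item[(a)] If $u\sim v$, then $0<|\theta(u)-\theta(v)|<\pi$ and
$r(u)\,r(v)\,|\sin(\theta(u)-\theta(v))|\le A$.
\item[(b)] As $v$ ranges over the neighbours of $u$, the difference
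$\theta(v)-\theta(u)$ has supremum $\pi$ and infimum $-\pi$. For each $L$, only
finitely many of these neighbours have $r(v)\le L$.
\item[(c)] If $\theta(u)<\theta(v)$, then $u$ is joined to $v$ by a path along
which $\theta$ increases.
\item[(d)] The distance from $u$ to $cu$ is at most $M$. If the images of $xu$
and $xv$ in $Y$ do not cross, then $u$ is within distance $M$ of the $c$-orbit
of $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the bound on area, and the finiteness in (b) holds because $\theta$
is bounded on the neighbours of $u$. Let $\alpha$ tend to $\overrightarrow{ux}$
from either side, and let $z$ be an $\alpha$-apex of $xu$. The angle of $xuz$ at
$u$ tends to $0$. By the finiteness, $r(z)\to\infty$, and so the angle at $z$
also tends to $0$. Hence the angle at $x$ tends to $\pi$. This proves (b).

For (c), density allows us to assume that $\theta(v)-\theta(u)<\pi$. Consider the
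vertices $w$ with $\theta(u)<\theta(w)<\theta(v)$ that develop into the closed
planar triangle spanned by $x$, $u$, and $v$. There are finitely many. If there
are none, then $u\sim v$. Otherwise, choose one and apply induction to the pairs
$u,w$ and $w,v$.

For (d), choose a triangulation of $Y$ that contains the given saddle connection
or connections. Its lifted edges at $x$ form a $c$-invariant path in $N_x$, with
a bounded number of vertices in each period.
\end{proof}


\section{The cell complex}\label{SectionComplex}

In this section we recall the complex of \cite{BJ} and its relation to Delaunay
decompositions.

A {\em subconic} in $\tilde X$ is a convex open set $U$ that develops onto an
ellipse interior or a strip. Put $Z(U)=\partial U\cap\Sigma$. The space
$\Scal_3(\tilde X)$ consists of the subconics for which $Z(U)$ contains three
noncollinear points, and $\Scal_3(X)=\Scal_3(\tilde X)/\Pi$. Two subconics are
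close if they overlap and are defined by nearby quadratic inequalities. A set
$Z(U)$ with $U\in\Scal_3(\tilde X)$ is called {\em realizable}. The subconics
that realize it form an open cell, which we denote by the same letter.

\begin{prop}[{\cite[\S\S 7, 9, 10]{BJ}}]\label{Structure}
The space $\Scal_3(\tilde X)$ is a 2-dimensional cell complex with the following
properties.
\begin{enumerate}
\item[(a)] The 2-cells, edges, and vertices are the realizable sets with three,
four, and at least five points. Incidence is reverse inclusion. Each strip in
$\Scal_3(\tilde X)$ is a maximal strip and a vertex, and each of its boundary
lines contains a periodic sequence of cone points.
\item[(b)] Let $T$ be a realizable triple, with barycentric coordinates
$\lambda_0,\lambda_1,\lambda_2$. Each subconic in the closed 2-cell $T$ is
defined by an inequality
\[
 t_0\lambda_1\lambda_2+t_1\lambda_0\lambda_2+t_2\lambda_0\lambda_1>0,
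 \qquad t_i\ge0,\quad t_0+t_1+t_2=1 .
\]
In the coordinates $t_i$, the closed cell is a compact convex polygon with
finitely many edges.
\item[(c)] Let $U$ be a vertex. The realizable quadruples in $Z(U)$ are the
unions of two disjoint pairs of points that are consecutive along $\partial U$,
with one pair on each boundary line if $U$ is a strip. The realizable triples in
$Z(U)$ are the triples contained in these quadruples.
\end{enumerate}
\end{prop}

A realizable triple or quadruple, or the convex polygon that it spans, will be
called a {\em tile}. We say that tiles have corners and sides, whereas cells have
vertices and edges. A deck transformation that preserves a tile or an ellipse
fixes its centroid and hence is trivial. In particular, each tile of $X$ has a
well-defined set of three or four corners.

The {\em shape} $[U]$ is the class of $U$ up to translation and homothety.
Equivalently, it is the quadratic part of the defining inequality up to scale.
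The shapes form the closed Klein disc $\overline\HH$, with ellipses in the
hyperbolic plane $\HH$ and strips on its boundary. A subconic through three
noncollinear points is determined by its shape. Thus $U\mapsto[U]$ embeds each
closed cell in $\overline\HH$ as a convex set. Since the shape is $G$-invariant,
closed cells embed in $\Scal_3(X)$, and the four 2-cells at an edge remain
distinct there.

An {\em isomorphism} of cell complexes is a bijection of cells that preserves
incidence in both directions.

\begin{lem}\label{Cellular}
Each homeomorphism $\Scal_3(X)\to\Scal_3(X')$ induces an isomorphism.
\end{lem}

\begin{proof}
Each subconic near an ellipse $U$ meets only cone points in $Z(U)$. Thus the
complex is a surface near a point of a 2-cell. Near an interior point of an edge,
it consists of four half-planes glued along a line. Hence the 1-skeleton is the
set of points with no surface neighbourhood. At least five edges meet at each
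vertex, and so the vertices are the points of the 1-skeleton with no interval
neighbourhood. The open cells are the components of the resulting three strata.
\end{proof}

For $p\in\HH$, the polygons spanned by the sets $Z(U)$ with
$U\in\Scal_3(\tilde X)$ and $[U]=p$ form a decomposition $\Dcal_p$ of $\tilde X$.
This is the Delaunay decomposition \cite[\S 4]{MS} for a Euclidean metric in
which these ellipses are round.

\begin{lem}\label{Delaunay}
If $q$ is sufficiently close to $p$, then $\Dcal_q$ refines $\Dcal_p$. Each saddle
connection is a side of $\Dcal_p$ for all $p$ in some nonempty open set.
\end{lem}

\begin{proof}
The ellipses with shapes in a compact neighbourhood of $p$ have bounded diameter,
and so they realize finitely many sets modulo $G$. If $Z$ is realized by ellipses
whose shapes tend to $p$, then $Z$ lies on the limiting ellipse of shape $p$.
This gives the first claim. A saddle connection lies in a thin ellipse that meets
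only its endpoints, and this persists when the shape is perturbed. This gives the
second claim.
\end{proof}


\section{The link of a vertex}\label{SectionLink}

In this section and the next two, we fix an isomorphism
$\Phi:\Scal_3(X)\to\Scal_3(X')$. We write $e'$ for the image of a cell $e$.

The 2-cells at an edge $Q$ are the triples $Q\setminus\{a\}$, where $a$ is a
corner of $Q$. Thus the formula
\[
  (Q\setminus\{a\})'~=~Q'\setminus\{\phi_Q(a)\}
\]
defines a bijection $\phi_Q$ from the corners of $Q$ to the corners of $Q'$. If
$T$ is a triple in $Q$, then $\phi_Q$ restricts to a bijection from the corners
of $T$ to those of $T'$.

\begin{defn}
Let $U$ be a vertex of the 2-cell $T$, and let $Q_1$ and $Q_2$ be the two edges
of this cell at $U$. We say that $\Phi$ is {\em coherent at $(U,T)$} if
$\phi_{Q_1}$ and $\phi_{Q_2}$ agree on $T$. We say that $\Phi$ is {\em coherent}
if it is coherent at each such pair.
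\end{defn}

An isomorphism induced by an affine map is coherent.

The link $\lk(U)$ is the graph whose {\em nodes} are the edges at $U$ and whose
{\em arcs} are the 2-cells at $U$. It is finite if and only if $U$ is an ellipse.
Hence $\Phi$ sends ellipse vertices to ellipse vertices and strips to strips.

\begin{prop}\label{EllipseLink}
If the vertex $U$ is an ellipse, then $\Phi$ is coherent at each $(U,T)$.
\end{prop}

\begin{proof}
Compare Proposition \ref{Structure}(c) with Gale's evenness condition
\cite[Theorem 0.7]{Ziegler}. The nodes and arcs of $\lk(U)$ are the facets and
ridges of the 4-dimensional cyclic polytope with vertex set $Z(U)$. By the theorem
of Blind and Mani \cite{BM}, \cite{Kalai}, each isomorphism between the
facet-ridge graphs of two simplicial polytopes is induced by a bijection of their
vertices. The resulting bijection $Z(U)\to Z(U')$ restricts to each $\phi_Q$.
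\end{proof}

Now let $U$ be a strip. Number the cone points $x_i$ and $y_j$ on its two boundary
lines in the same direction. The edges at $U$ are the trapezoids
\[
  Q_{ij}~=~\{x_i,x_{i+1},y_j,y_{j+1}\}.
\]
We call the two sides on $\partial U$ the {\em bases} and the other two the
{\em legs}. A triple $T$ in $Z(U)$ has one side on $\partial U$, its {\em base}.
If the arc $T$ joins $Q_1$ to $Q_2$, then one of the remaining sides of $T$ is a
diagonal of $Q_1$ and a leg of $Q_2$. The other is a diagonal of $Q_2$ and a leg
of $Q_1$.

In $\tilde X$, the link of $U$ is the square grid on $\Z^2$. The stabilizer of $U$
in $\Pi$ is either trivial or generated by a translation
$(i,j)\mapsto(i+m,j+n)$ with $m,n\ge1$. In the latter case, $U$ is a cylinder of
{\em type} $(m,n)$. The link in $\Scal_3(X)$ is the quotient of the grid by the
stabilizer. We say that $U$ is {\em small} if it has type $(1,1)$ or $(2,2)$.

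\begin{prop}\label{StripLink}
A strip $U$ is small if and only if $U'$ is small. If $U$ is not small, then
$\Phi$ is coherent at each $(U,T)$.
\end{prop}

\begin{proof}
The link has double arcs if and only if $U$ has type $(1,1)$. In the other cases,
let $\nu$ count the 4-cycles through an arc. Each arc lies in two squares of the
grid, and other 4-cycles exist only if $m+n=4$. For type $(2,2)$ we have
$\nu\equiv5$. For types $(1,3)$ and $(3,1)$, we have $\nu=3$ in one grid
direction and $\nu=5$ in the other, and the squares are the 4-cycles along which
$\nu$ alternates. In all remaining cases $\nu\equiv2$.

This proves the first claim. It also shows that $\Phi$ preserves squares if $U$ is
not small. The two squares through an arc $T$ from $Q_1$ to $Q_2$ contain the paths
\[
  Q_1\setminus\{a\},\quad T,\quad Q_2\setminus\{a\},
\]
where $a$ is an endpoint of the base of $T$. Thus $\phi_{Q_1}$ and $\phi_{Q_2}$
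agree on two corners of $T$, and hence on all three.
\end{proof}

\begin{prop}\label{SmallLink}
Let $U$ be a small strip.
\begin{enumerate}
\item[(a)] For each edge $Q$ at $U$, the map $\phi_Q$ sends diagonals to
diagonals. Hence it sends bases either to bases or to legs. In the second case we
say that $Q$ is {\em twisted at} $U$.
\item[(b)] $Q_{ij}$ is twisted at $U$ if and only if $Q_{i+1,j+1}$ is.
\item[(c)] Let the arc $T$ join $Q_1$ to $Q_2$. Then $\Phi$ is coherent at $(U,T)$
if and only if neither $Q_1$ nor $Q_2$ is twisted at $U$. If $Q_1$ is twisted,
then $\phi_{Q_1}$ sends the base of $T$ to the side of $T'$ that is a diagonal of
$Q_2'$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $i-j$ the {\em level} of $Q_{ij}$. It is well-defined on the quotient link,
and each arc joins consecutive levels. Two nodes have the same level if and only
if they have the same neighbours. Thus $\Phi$ sends levels to levels. The two arcs
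from $Q_{ij}$ to the next level omit $x_i$ and $y_{j+1}$, which are the ends of a
diagonal. This proves (a).

Colour each arc by the boundary line that contains its base. The arcs between two
consecutive levels form a cycle, of length 2 or 4, whose colours alternate. On
each of these cycles, $\Phi$ either preserves or exchanges the colours. Two corners
of $Q$ are the ends of a base if and only if the arcs that omit them have the same
colour. Hence $Q$ is twisted if and only if $\Phi$ behaves differently on the two
cycles through $Q$. This depends only on the level, and (b) follows.

By (a), the map $\phi_{Q_k}$ sends the diagonal of $Q_k$ in $T$ to the diagonal of
$Q_k'$ in $T'$. If neither edge is twisted, then both maps also send base to base,
and so they agree. If $Q_1$ is twisted, then $\phi_{Q_1}$ sends the base of $T$ to
the leg of $Q_1'$ in $T'$. This leg is the diagonal of $Q_2'$, and so it is the
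image under $\phi_{Q_2}$ of a different side of $T$. This proves (c).
\end{proof}


\section{Staircases}\label{SectionStaircases}

In this section we show that twisted edges occur in staircases, and we remove
them with flips.

\begin{defn}
A {\em staircase} of $X$ is a side-to-side tiling by parallelograms, whose sides
are saddle connections in two fixed directions, such that each row and each
column of tiles is a cylinder made of one or two tiles.
\end{defn}

The rows and columns of a staircase are small strips. The sides of the tiles are
all of the saddle connections in the two directions, and so the directions
determine the staircase.

\begin{prop}\label{TwistedStaircase}
Suppose that $Q$ is twisted at a small strip $U$. Then $Q$ is a tile of a
staircase, and each tile of this staircase is an edge that is twisted at both of
its endpoints.
\end{prop}

\begin{proof}
Let $T$ be any of the four triples in $Q$. Label its sides so that $s_0$ is a base,
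$s_1$ is a diagonal, and $s_2$ is a leg of $Q$. A strip vertex of the 2-cell $T$
is parallel to one of the $s_i$ and is determined by it.

We claim that some vertex of $T$ is a small strip parallel to $s_2$. Suppose not.
As $R$ runs around the edges of the 2-cell, the bijection $\phi_R|_T$ changes at
$U$, and so it must change at another vertex. By Propositions \ref{EllipseLink}
and \ref{StripLink}, this vertex is a small strip $V$ parallel to $s_1$, and there
is no other change. Let $Q_2$ be the second edge at $U$. It has $s_2$ as a
diagonal. Let $R_0$ and $R_2$ be the edges at $V$, with diagonals $s_0$ and $s_2$
respectively.

We locate these edges using the coordinates of Proposition \ref{Structure}(b),
with $\lambda_i=0$ on $s_i$. We have $U=(0,\frac12,\frac12)$ and
$V=(\frac12,0,\frac12)$, and both lie on the line $t_2=t_0+t_1$. The fourth corner
of $Q$ has barycentric coordinates $(1,-a,a)$ with $a>0$. Thus $t_1=t_2+at_0$
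along the edge $Q$. Similarly, $t_0=t_2+bt_1$ along $R_0$ for some $b>0$. So both
of these open edges lie in the half-plane $t_2<t_0+t_1$. By convexity, $Q$ and
$R_0$ lie in one of the two boundary paths from $U$ to $V$, and $Q_2$ and $R_2$
lie in the other. Using Proposition \ref{SmallLink}(c), we obtain
\[
 \phi_{R_0}(s_0)~=~\phi_Q(s_0)~=~\phi_{Q_2}(s_2)~=~\phi_{R_2}(s_2).
\]
But by Proposition \ref{SmallLink}(a), the first and last terms are the diagonals
of $R_0'$ and $R_2'$ in $T'$, and these are distinct. The claim follows.

Now let $V$ denote the small strip parallel to $s_2$. It crosses both boundary
lines of $U$ in segments of the same length as $s_0$. Since $V$ contains no cone
point, the base of $Q$ opposite to $s_0$ is at least as long as $s_0$. This applies
to both bases, and so $Q$ is a parallelogram. Its legs lie on $\partial V$, and
hence $V$ is the other endpoint of the edge $Q$. Therefore $Q'$ is a parallelogram
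with one pair of sides on $\partial U'$ and the other on $\partial V'$. Since
$\phi_Q$ sends the sides on $\partial U$ to those on $\partial V'$, it sends the
sides on $\partial V$ to those on $\partial U'$. Thus $Q$ is twisted at $V$.

Apply Proposition \ref{SmallLink}(b) at $U$ and at $V$. Across each side of $Q$
there lies another twisted edge. By what we have shown, it is a parallelogram with
the same two directions and is twisted at both ends. Continuing, we obtain a tree
of parallelograms in $\tilde X$. They do not overlap, since each side separates
$\tilde X$. They lie in finitely many $G$-orbits, and so their union is closed as
well as open. The resulting tiling is cut out by all saddle connections in two
directions, and hence it descends to $X$. Its rows and columns are small, and so
it is a staircase.
\end{proof}

We now construct the flips. Consider a staircase, and choose affine coordinates
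$\xi,\eta$ in which a given tile is the unit square. For $0<s<1$, the ellipse
\[
  s\,\xi(1-\xi)+(1-s)\,\eta(1-\eta)>0
\]
lies in the union of the row and the column through the tile, and it meets exactly
the four corners. So the tile is an edge of the complex that joins its row to its
column. The shapes along this edge fill the geodesic $w\subset\HH$ whose endpoints
are the two directions. We call $w$ a {\em wall}, and we identify the staircase
with its wall.

For $p\in w$, the decomposition $\Dcal_p$ is the staircase. Thus the only cells
with a shape in $\overline w$ are the tiles, rows, and columns. It follows that
distinct walls are disjoint in $\HH$, and by Lemma \ref{Delaunay} the walls form a
locally finite family. For $p$ close to $w$ but not on it, $\Dcal_p$ cuts each tile
along its shorter diagonal. Hence the two triples along one diagonal of a tile lie
on one side of $w$, and the other two lie on the other side.

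The right and left neighbours of a tile coincide, as do the upper and lower
neighbours. Therefore the half-turns about the centres of the tiles fit together
to form an affine involution $\iota_w$ of $X$ with differential $-I$. It preserves
shapes, and it fixes each cell over $\overline w$. At each tile, it exchanges the
two triples on each side of $w$.

Fix a point $p_0\in\HH$ that lies on no wall, and let $W$ be a set of walls. Given
an open cell $e$, list in order the walls $w_1,\dots,w_k\in W$ whose closures
strictly separate $p_0$ from the set $[e]$ of shapes of $e$. Define
\[
  \psi_e=\iota_{w_1}\circ\cdots\circ\iota_{w_k},\qquad F_W(e)=\psi_e(e).
\]
The list is finite by local finiteness, unless $e$ is a strip. If $[e]$ lies in
the closure of $[f]$, then the list for $f$ is the list for $e$ followed by walls
whose closures contain $[e]$. So the list is finite for strips too. The
involutions of the additional walls fix $e$, and hence $F_W(e)=\psi_f(e)$. Since
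each $\psi_f$ preserves shapes and incidence, $F_W$ is an automorphism of
$\Scal_3(X)$ that preserves shapes.

If $W=\{w\}$, then $F_W$ is the identity on one side of $w$ and is $\iota_w$ on the
other. These maps agree pointwise over $\overline w$, and so they define a
homeomorphism.

\begin{prop}\label{Untwist}
There is exactly one set $W$ of staircases such that $\Phi\circ F_W$ is coherent.
\end{prop}

\begin{proof}
By \S\ref{SectionLink}, an isomorphism is coherent if and only if it has no twisted
edge. By Proposition \ref{TwistedStaircase}, the twisted edges of $\Phi$ are the
tiles of some set $W_\Phi$ of staircases.

Suppose that an edge $Q$ is not a tile of a staircase in $W$. Then $F_W$ agrees with
$\psi_Q$ on $Q$, on its endpoints, and on its four 2-cells, and so $F_W$ does not
twist $Q$. Suppose that $Q$ is a tile of $w\in W$. Then $F_W$ differs from $\psi_Q$
on these cells by the exchange of the two triples on the far side of $w$. This
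transposes the ends of one diagonal and fixes the other two corners, and so $F_W$
twists $Q$.

Twisting is additive modulo 2 under composition, and $F_W$ permutes the tiles of
each staircase. Thus the twisted edges of $\Phi\circ F_W$ are the tiles of the
staircases in the symmetric difference of $W$ and $W_\Phi$.
\end{proof}


\section{The map of cone points}\label{SectionFrontier}

In this section we assume that $\Phi$ is coherent. Then for each triple $T$, the
bijection $\phi_T=\phi_Q|_T$ does not depend on the edge $Q$.

Let $Z$ be a tile of $\tilde X$. Call a map $Z\to\Sigma'$ {\em admissible} if it is
a lift of $\phi_Z$, that is, if it sends $Z$ onto a tile of $\tilde X'$ lying over
$Z'$ and matches corners as $\phi_Z$ does. The admissible maps on $Z$ form a single
$\Pi'$-orbit. The restriction of an admissible map to a triple is admissible.

\begin{prop}\label{Lift}
There is an isomorphism $\beta:\Vcal(\tilde X)\to\Vcal(\tilde X')$ that is
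admissible on each tile. It satisfies $\beta\,\Pi\,\beta^{-1}=\Pi'$.
\end{prop}

\begin{proof}
Let $\HH_0\subset\HH$ be the complement of the countable set of shapes of vertices.
It is connected, and for $p\in\HH_0$ each polygon of $\Dcal_p$ is a tile. Each tile
occurs in $\Dcal_p$ for some $p\in\HH_0$.

Say that a saddle connection $\sigma$ is {\em bad at} $p\in\HH_0$ if it is a side of
$\Dcal_p$ and the admissible maps on the two adjacent tiles restrict to different
$\Pi'$-orbits of maps on the ends of $\sigma$. Suppose that $\Dcal_q$ refines
$\Dcal_p$. The new sides are diagonals of quadrilaterals, and so they are not bad.
An old side is bad at $q$ if and only if it is bad at $p$. By Lemma \ref{Delaunay},
the property that $\sigma$ is bad is therefore locally constant on $\HH_0$.

Some saddle connection crosses $\sigma$. Indeed, take a triangle with side $\sigma$
and a saddle connection in its opposite angle. This saddle connection is a side of
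$\Dcal_p$ for some $p\in\HH_0$, and then $\sigma$ is not. Hence $\sigma$ is never
bad.

The graph dual to $\Dcal_p$ is a tree, and the tiles at a cone point form a line in
this tree. Moreover, $\Pi'$ acts freely on oriented saddle connections. So an
admissible map on one tile extends uniquely to a map $\Sigma\to\Sigma'$ that is
admissible on each tile of $\Dcal_p$. These extensions form a single $\Pi'$-orbit.
By Lemma \ref{Delaunay}, the orbit is a locally constant function of $p\in\HH_0$,
and hence it is constant. Any member $\beta$ is admissible on all tiles.

The same construction for $\Phi^{-1}$ gives a map $\beta^*$. The compositions
$\beta^*\beta$ and $\beta\beta^*$ are admissible for the identity isomorphisms, and
so they are deck transformations. Thus $\beta$ is a bijection that preserves tiles
in both directions. Two cone points are joined by a saddle connection if and only
if they lie in a common tile, and so $\beta$ is a graph isomorphism. Finally, if
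$\gamma\in\Pi$, then $\beta\gamma$ is admissible and hence lies in $\Pi'\beta$. The
reverse inclusion follows by symmetry.
\end{proof}


\section{The link of a cone point}\label{SectionOrder}

In this section we show that the abstract graph $N=N_x$ determines the order of the
saddle connections at $x$, up to reversal.

Call a subset of $N$ {\em short} if $r$ is bounded on it, or equivalently, if it
lies in finitely many $c$-orbits. Each fibre of $\delta$ is short, and $\delta$
takes finitely many values on a short set. Call a subset {\em shallow} if it lies
within a bounded distance of a short set. Call a nonempty subset {\em stable} if it
contains all but finitely many neighbours of each of its points.

By Lemma \ref{LinkFacts}(a), for each $\epsilon>0$ there is an $L$ such that
\begin{equation}\label{SmallStep}
  u\sim v \ \mbox{ and }\ r(v)>L \quad\Longrightarrow\quad
  0<|\delta(u)-\delta(v)|<\epsilon .
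\end{equation}
In particular, by Lemma \ref{LinkFacts}(b), $\delta(v)$ tends to $\delta(u)$ as $v$
runs through the infinitely many neighbours of $u$.

Part (a) of the next lemma is in the spirit of Luo's argument that the curve graph
is unbounded (see \cite{MM}). Lemma \ref{Bottleneck} is a relative of the theorem
that the saddle connection graph is a quasi-tree \cite{DPRT}.

\begin{lem}\label{Countable}
\begin{enumerate}
\item[(a)] If $B$ is shallow, then $\delta(B)$ has countable closure.
\item[(b)] If $E$ is stable, then $\delta(E)$ has uncountable closure.
\item[(c)] If $I$ is an open arc, then $\delta^{-1}(I)$ spans a connected subgraph.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_k$ be the $k$-neighbourhood of a short set. We show by induction that the
countable set $\delta(B_k)$ is closed. It is finite for $k=0$. Let
$v_i\in B_{k+1}\setminus B_k$ with $\delta(v_i)\to\alpha$. If $r(v_i)$ has a bounded
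subsequence, then $\alpha=\delta(v_i)$ for some $i$. Otherwise, by
(\ref{SmallStep}), the directions of the neighbours of the $v_i$ in $B_k$ also tend
to $\alpha$, and so $\alpha\in\delta(B_k)$. This proves (a).

The set $\delta(E)$ has no isolated points, and (b) follows.

The preimage of $I$ in $\R$ is a sequence of intervals. By Lemma
\ref{LinkFacts}(c), the vertices whose angles lie in one interval span a connected
subgraph. By Lemma \ref{LinkFacts}(b), consecutive intervals are joined by an edge.
\end{proof}

\begin{lem}\label{Bottleneck}
For each $\epsilon>0$ there is a shallow set $B$ such that $\delta$ varies by less
than $\epsilon$ on each connected subgraph that is disjoint from $B$.
\end{lem}

\begin{proof}
Fix $y\in N$, and rotate so that $xy$ is horizontal. Say that an edge $u\sim v$
{\em straddles} $y$ if the slopes of $xu$ and $xv$ lie in $[-1,1]$ and their product
is nonpositive. We claim that the endpoints of these edges form a shallow set. By
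Lemma \ref{LinkFacts}(d), it suffices to show that if $r(u)$ and $r(v)$ are both
large, then one of $xu$ and $xv$ does not cross $xy$ in $Y$. This is clear if one of
the slopes is zero, and so we assume that neither is.

Choose $\rho>0$ so that no vertical segment in $Y$ of length less than $\rho$ runs
from a cone point to an interior point of $xy$. Write
$\overrightarrow{xu}=(u_1,u_2)$ and $\overrightarrow{xv}=(v_1,v_2)$. Since the
slopes have opposite signs,
\[
  |u_1v_2|+|u_2v_1|~=~|u_1v_2-u_2v_1|~\le~A .
\]
So if $r(u)$ and $r(v)$ are large, then $|u_2|<\rho$ and $|v_2|<\rho$.

If $u_1v_1>0$, name the points so that $|v_1|\le|u_1|$. Then each horizontal chord
of the triangle $xuv$ that starts in the interior of $xv$ passes directly above or
below $v$, at distance less than $\rho$. If $u_1v_1<0$, name the points so that
$|v_2|\le|u_2|$. Then each such chord passes directly above or below $x$, at
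distance less than $\rho$. A lift of $xy$ that crossed $xv$ would contain one of
these chords, contrary to the choice of $\rho$. This proves the claim.

Now choose $y_1,\dots,y_k$ whose directions cut $\R/\pi\Z$ into arcs of length less
than $\epsilon$. Let $B$ consist of the endpoints of the edges that straddle some
$y_i$, together with a short set outside of which $\delta$ changes by less than
$\pi/4$ along each edge. An edge outside $B$ has both directions in one of the open
arcs.
\end{proof}

\begin{prop}\label{Monotone}
Let $N$ and $N'$ be links of cone points in $\tilde X$ and $\tilde X'$, and let
$\beta:N\to N'$ be a graph isomorphism. Then there is a homeomorphism $\tilde h$ of
$\R$ such that $\tilde h(t+\pi)=\tilde h(t)\pm\pi$ and
$\theta'\circ\beta=\tilde h\circ\theta$.
\end{prop}

\begin{proof}
Identify $N'$ with $N$ by means of $\beta$.

{\em Step 1. The two surfaces define the same short sets.}
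We show that $\delta'(cu)=\delta'(u)$ for each $u$. If not, then for some
$\epsilon>0$ the set
\[
  E~=~\{u~:~|\delta'(cu)-\delta'(u)|>\epsilon\}
\]
is nonempty. As $v$ runs through the neighbours of $u$, we have
$\delta'(v)\to\delta'(u)$ and $\delta'(cv)\to\delta'(cu)$. Hence $E$ is stable.

On the other hand, each $u\in E$ is joined to $cu$ by a path of length at most $M$.
Along some edge of this path, $\delta'$ changes by more than $\epsilon/M$. By
(\ref{SmallStep}) for $X'$, the function $r'$ is bounded on the ends of such edges.
Hence $E$ is shallow for $X'$. This contradicts Lemma \ref{Countable}.

Thus each $c$-orbit lies in a fibre of $\delta'$ and so is short for $X'$. By
symmetry, the short sets agree, and hence so do the shallow sets.

{\em Step 2. There is a homeomorphism $h$ of $\R/\pi\Z$ with
$\delta'=h\circ\delta$.}
For $\alpha\in\R/\pi\Z$, define
\[
  C(\alpha)~=~\bigcap_{I}\ \overline{\delta'(\delta^{-1}(I))},
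\]
where $I$ ranges over the open arcs that contain $\alpha$. This set is compact and
nonempty.

We first show that $C(\alpha)$ is connected. Given $\epsilon>0$, choose $L$ as in
(\ref{SmallStep}) for $X'$. By Step 1, $\delta$ takes finitely many values on
$\{r'\le L\}$. So if $I$ is small, then each vertex in $\delta^{-1}(I)$ with
$r'\le L$ has $\delta=\alpha$, and no two of these are adjacent. Thus $\delta'$
changes by less than $\epsilon$ along each edge of the connected graph
$\delta^{-1}(I)$. Therefore $C(\alpha)$ is a nested intersection of compact sets
that are $\epsilon$-chain connected with $\epsilon\to0$, and so it is connected.

Suppose that $C(\alpha)$ contains an open arc $J$. Choose $u$ with
$\delta'(u)\in J$. After replacing $u$ by a neighbour if necessary, we have
$|\delta(u)-\alpha|=3\epsilon>0$. Let $B$ be the shallow set that Lemma
\ref{Bottleneck} gives for $\delta$ and $\epsilon$. The set
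\[
  \{v~:~\delta'(v)\in J \mbox{ and } |\delta(v)-\delta(u)|<\epsilon\}
\]
is stable. By Lemma \ref{Countable} for $X'$, it contains a vertex $v$ such that
$\delta'(v)$ is not in the closure of $\delta'(B)$. Choose an open arc
$J_0\subset J$ that contains $\delta'(v)$ and misses $\delta'(B)$. The graph
$(\delta')^{-1}(J_0)$ is connected, contains $v$, and misses $B$. Hence $\delta$
stays at distance more than $\epsilon$ from $\alpha$ on this graph. This says that
$J_0$ misses $C(\alpha)$, which is a contradiction.

So $C(\alpha)$ is a single point $h(\alpha)$. It follows from the definition of
$C(\alpha)$ that $h$ is continuous and that $\delta'=h\circ\delta$. Exchanging the
surfaces gives a continuous inverse.

{\em Step 3. The angles correspond.}
After reflecting $X'$ if necessary, $h$ preserves orientation. Lift it to
$\tilde h:\R\to\R$, and write $\theta'=\tilde h\circ\theta+\pi n$ with $n:N\to\Z$.
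It remains to show that $n$ is constant.

Let $u\sim v$ with $\theta(u)<\theta(v)$. Then
$0<\tilde h(\theta(v))-\tilde h(\theta(u))<\pi$ and $|\theta'(v)-\theta'(u)|<\pi$.
So either
\begin{enumerate}
\item[(i)] $n(v)=n(u)$ and $\theta'(v)>\theta'(u)$, or
\item[(ii)] $n(v)=n(u)-1$ and $\theta'(v)<\theta'(u)$.
\end{enumerate}
By Lemma \ref{LinkFacts}(c) for both surfaces, $n$ is a nonincreasing function of
$\theta$ and a nondecreasing function of $\theta'$.

Suppose that (ii) occurs. By Lemma \ref{LinkFacts}(b), there is a neighbour $w$ of
$u$ with $\theta(w)$ slightly less than $\theta(u)+\pi$. There is also a neighbour
$z$ of $v$ with $\theta(z)$ slightly greater than $\theta(v)-\pi$. Then
$\theta(z)<\theta(u)<\theta(v)<\theta(w)$. Since $n$ is nonincreasing and drops by
at most one along an edge, $n(z)=n(u)$ and $n(w)=n(v)$. It follows that
$\theta'(w)$ is close to $\theta'(u)$ and that $\theta'(z)$ is close to
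$\theta'(v)$. Thus $\theta'(z)<\theta'(w)$ while $n(z)>n(w)$, a contradiction.
Hence (ii) never occurs, and $n$ is constant.
\end{proof}


\section{The visibility graph and affine homeomorphisms}\label{SectionVisibility}

In this section we prove Theorem \ref{Visibility}. Let
$\beta:\Vcal(\tilde X)\to\Vcal(\tilde X')$ be an isomorphism, and write $x'$ for
$\beta(x)$.

By Proposition \ref{Monotone}, $\beta$ either preserves the orientation of all
triangles at a given cone point or reverses all of them. Adjacent cone points lie
in a common triangle, and so the choice is the same everywhere. After reflecting
$X'$ if necessary, we may assume that $\beta$ preserves orientation.

For each $x$, Proposition \ref{Monotone} then gives an orientation preserving
homeomorphism $H_x$ of the circle of oriented directions. It commutes with the
antipodal map, and it sends the direction of each $\overrightarrow{xu}$ to that of
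$\overrightarrow{x'u'}$.

\begin{lem}\label{Parallel}
The homeomorphism $H_x$ does not depend on $x$.
\end{lem}

\begin{proof}
Suppose that $xy$ is a saddle connection with $H_x\ne H_y$. Then
$H_x(\alpha)\ne H_y(\alpha)$ for some $\alpha$ that is parallel to no saddle
connection. We develop $\tilde X'$ into the plane. For a cone point $v$, let
$\ell_v$ be the planar ray from $v'$ in the direction $H_v(\alpha)$.

The maps $H_x$ and $H_y$ agree on $\pm\overrightarrow{xy}$, and so $\ell_x$ and
$\ell_y$ point to the same side of $x'y'$. After replacing $\alpha$ by $-\alpha$ if
necessary, they meet. Together with $x'y'$ they bound a planar triangle $\Delta$.

Let $z$ be an $\alpha$-apex of $xy$. The direction $\overrightarrow{xz}$ lies
strictly between $\overrightarrow{xy}$ and $\alpha$, and $\overrightarrow{yz}$ lies
strictly between $\overrightarrow{yx}$ and $\alpha$. Applying $H_x$ and $H_y$, we
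find that $z'$ lies in the interior of $\Delta$. Also, $\alpha$ lies strictly
between $\overrightarrow{xz}$ and $\overrightarrow{yz}$. Applying $H_z$, we find
that $\ell_z$ points away from the line $x'y'$. So $\ell_z$ meets $\ell_x$ or
$\ell_y$ on the boundary of $\Delta$.

Say that it meets $\ell_x$. Then $\ell_x$, $\ell_z$, and $x'z'$ bound a planar
triangle that lies in $\Delta$ and does not overlap $x'y'z'$. We may now repeat the
argument with $xz$ in place of $xy$.

In this way we obtain infinitely many triangles of $\tilde X'$ that develop into
$\Delta$ with disjoint interiors. They have bounded diameter, and so they lie in
finitely many $G'$-orbits. Hence their areas are bounded below. This is impossible.
\end{proof}

\begin{lem}\label{Commensurable}
The group $G_0=G\cap\beta^{-1}G'\beta$ has finite index in $G$, and
$G_0'=\beta G_0\beta^{-1}$ has finite index in $G'$.
\end{lem}

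\begin{proof}
Let $P$ be the group of automorphisms of $\Vcal(\tilde X')$ that preserve the
oriented direction of each edge. It contains $G'$, and by Lemma \ref{Parallel} it
contains $\beta G\beta^{-1}$.

Suppose that $\gamma\in P$ fixes a cone point and one of its neighbours. On the link
of that cone point, $\theta'\circ\gamma-\theta'$ takes values in $2\pi\Z$. By Lemma
\ref{LinkFacts}(a), it is constant along edges, and hence it vanishes. So $\gamma$
fixes the whole link. Since the visibility graph is connected, $\gamma$ is the
identity.

Thus $P$ acts freely on the oriented saddle connections that have a given
direction. These form finitely many $G'$-orbits, and so $G'$ has finite index in
$P$. This gives the first claim, and the second follows by symmetry.
\end{proof}

We now use the following result, Theorem 1 of \cite{DRT} (see also \cite{Pan}).
Consider two closed translation surfaces with finite nonempty sets of marked points
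containing the singularities, neither of which is a torus with one marked point.
{\em Each bijection between their sets of saddle connections that preserves
disjointness of interiors in both directions is induced by an affine
diffeomorphism.}

\begin{proof}[Proof of Theorem \ref{Visibility}]
Put $Y_0=\tilde X/G_0$ and $Y_0'=\tilde X'/G_0'$. After passing to a subgroup of
finite index, we may assume that neither is a once-punctured torus. The map $\beta$
induces a bijection between their saddle connections.

Choose any triangulation of $Y_0$, and define $f:Y_0\to Y_0'$ by mapping each
triangle affinely onto its image under $\beta$. Since $\beta$ preserves the
orientation of triangles, $f$ is a local homeomorphism. It is proper, and so it is
a covering. It induces the isomorphism $G_0\to G_0'$, and so it is a homeomorphism.
Thus $\beta$ sends triangulations to triangulations, and the same holds for
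$\beta^{-1}$. Since noncrossing saddle connections lie in a common triangulation,
the theorem of \cite{DRT} applies.

Hence there is a $g\in GL_2(\R)$ such that $\beta(\sigma)$ is parallel to
$g(\sigma)$ for each saddle connection $\sigma$. If $g_T$ is the differential of $f$
on a triangle $T$, then $g^{-1}g_T$ preserves three lines and so is a scalar.
Adjacent triangles share a side, and so their scalars agree. Therefore $f$ is
affine, and a lift of $f$ induces $\beta$. This lift is unique, because an affine
map is determined by its values at the corners of a triangle.
\end{proof}


\section{Isomorphisms and the Veech group}\label{SectionProofs}

\begin{proof}[Proof of Theorem \ref{Classification}]
By Proposition \ref{Untwist}, there is exactly one set $W$ for which
$\Phi\circ F_W$ is coherent. Affine maps induce coherent isomorphisms, and so no
other set can occur.

Apply Proposition \ref{Lift} to $\Phi\circ F_W$. By Theorem \ref{Visibility}, the
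resulting map $\beta$ is induced by an affine homeomorphism
$\tilde X\to\tilde X'$. This homeomorphism conjugates $\Pi$ to $\Pi'$, and so it
descends to an affine homeomorphism $\psi:X\to X'$. Since $\beta$ is admissible,
$\psi$ agrees with $\Phi\circ F_W$ on 2-cells and edges. Each vertex is the common
endpoint of two consecutive edges of a 2-cell, and so they agree on vertices too.

Any affine map that induces $\Phi\circ F_W$ must act on the corners of a
quadrilateral tile $Q$ by the associated bijection $\phi_Q$. Hence $\psi$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Apply Lemma \ref{Cellular} and Theorem \ref{Classification}, and let $g$ be the
differential of $\psi$. Since $F_W$ preserves shapes, each vertex $U$ satisfies
\begin{equation}\label{Shapes}
  [\Phi(U)]~=~[\psi(F_W^{-1}(U))]~=~g\cdot[U]~=~[\psi(U)].
\end{equation}
\end{proof}

The first corollary strengthens the main theorem of \cite{BJ}.

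\begin{coro}
Let $\Phi:\Scal_3(X)\to\Scal_3(X')$ be a homeomorphism. Suppose that
$[\Phi(U)]=[U]$ for three vertices $U$ whose shapes are not collinear in
$\overline\HH$. Then $X$ and $X'$ are homothetic.
\end{coro}

\begin{proof}
By (\ref{Shapes}), the isometry of $\HH$ defined by $g$ fixes three noncollinear
points of $\overline\HH$. So it is the identity, and $g$ is a scalar.
\end{proof}

In \cite{BJ}, the Veech group is described by means of the automorphisms that act
on the shapes of vertices as a linear map does. The second corollary shows that
every automorphism has this property.

\begin{coro}
Each automorphism of $\Scal_3(X)$ acts on the shapes of vertices by a unique element
of $PGL_2(\R)$. The elements that arise are exactly the classes of the differentials
of affine homeomorphisms of $X$. The natural map from the affine group of $X$ to the
automorphism group of $\Scal_3(X)$ is injective. It is surjective if and only if $X$
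has no staircase.
\end{coro}

\begin{proof}
The element exists by (\ref{Shapes}). It is unique because the vertices of a 2-cell
do not have collinear shapes. The remaining claims follow from Theorem
\ref{Classification}.
\end{proof}


\section{The 1-skeleton}\label{SectionSkeleton}

In this section we prove Theorem \ref{Skeleton}.

Let $Y=(\R^2\setminus\Z^2)/\Z^2$. Each Delaunay polygon of a planar lattice is a
triangle or a rectangle. So for each cover $X$ of $Y$, the vertices of $\Scal_3(X)$
are the maximal strips in rational directions. The edges are the lifts of the
lattice parallelograms of area one. Each such parallelogram is determined in $Y$ by
a pair of directions that are adjacent in the Farey graph.

Let $\Lambda$ be a group of order $81$ that is generated by two elements. Suppose
that each generating pair $v,w$ consists of elements of order $9$ with
$\langle v\rangle\cap\langle w\rangle=1$. Let $X$ be a normal cover of $Y$ with deck
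group $\Lambda$.

For two adjacent directions, the closed geodesics through the centre of the
parallelogram form a basis of $\pi_1(Y)$. They map to a generating pair $v,w$ of
$\Lambda$. The lifts of the parallelogram correspond to the elements of $\Lambda$,
and the cylinders in the two directions correspond to the cosets of
$\langle v\rangle$ and $\langle w\rangle$. Each coset of the first kind meets each
coset of the second kind exactly once. Hence the 1-skeleton of $\Scal_3(X)$ is
obtained from the Farey graph by replacing each vertex with nine vertices and each
edge with the complete bipartite graph $K_{9,9}$. This graph does not depend on
$\Lambda$.

\begin{proof}[Proof of Theorem \ref{Skeleton}]
The group $(\Z/9\Z)^2$ has the required property, and the associated cover is a
torus with 81 punctures. Now consider
\[
  \Lambda~=~\langle\, a,b ~|~ a^9=b^9=1,\ bab^{-1}=a^4\,\rangle .
\]
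The commutator subgroup $\langle a^3\rangle$ is central and has order 3. Hence
cubing is a homomorphism onto $\langle a^3,b^3\rangle\cong(\Z/3\Z)^2$. If $v,w$
generate $\Lambda$, then $v^3,w^3$ form a basis of this subgroup. It follows that
$v$ and $w$ have order 9 and that $\langle v\rangle\cap\langle w\rangle=1$. The
commutator of $a$ and $b$ has order 3, and so the associated cover has 27 cone
points of angle $6\pi$. Its genus is 28.
\end{proof}

\begin{thebibliography}{DDLS}

\bibitem[BM]{BM} R. Blind and P. Mani-Levitska, {\em Puzzles and polytope
isomorphisms}, Aequationes Math. 34 (1987), 287--297.

\bibitem[Bow]{Bowman} J. Bowman, {\em Teichm\"uller geodesics, Delaunay
triangulations, and Veech groups}, Teichm\"uller Theory and Moduli Problems,
Ramanujan Math. Soc. Lecture Notes Ser. 10 (2010), 113--129.

\bibitem[BJ]{BJ} S. A. Broughton and C. Judge, {\em Ellipses in translation
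surfaces}, Geom. Dedicata 157 (2012), 111--151. Our numbering follows
arXiv:1003.1672.

\bibitem[DPRT]{DPRT} V. Disarlo, H. Pan, A. Randecker, and R. Tang, {\em Large-scale
geometry of the saddle connection graph}, Trans. Amer. Math. Soc. 374 (2021);
arXiv:2011.12975.

\bibitem[DRT]{DRT} V. Disarlo, A. Randecker, and R. Tang, {\em Rigidity of the
saddle connection complex}, J. Topol. 15 (2022); arXiv:1810.00961.

\bibitem[DDLS]{DDLS} S. Dowdall, M. G. Durham, C. J. Leininger, and A. Sisto,
{\em Extensions of Veech groups II: Hierarchical hyperbolicity and quasi-isometric
rigidity}, arXiv:2111.00685.

\bibitem[DLR]{DLR} M. Duchin, C. J. Leininger, and K. Rafi, {\em Length spectra and
degeneration of flat metrics}, Invent. Math. 182 (2010), 231--277.

\bibitem[Kal]{Kalai} G. Kalai, {\em A simple way to tell a simple polytope from its
graph}, J. Combin. Theory Ser. A 49 (1988), 381--383.

\bibitem[MM]{MM} H. Masur and Y. Minsky, {\em Geometry of the complex of curves I:
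Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem[MS]{MS} H. Masur and J. Smillie, {\em Hausdorff dimension of sets of
nonergodic measured foliations}, Ann. of Math. 134 (1991), 455--543.

\bibitem[MT]{MT} H. Masur and S. Tabachnikov, {\em Rational billiards and flat
structures}, Handbook of Dynamical Systems, Vol. 1A, North-Holland, 2002,
1015--1089.

\bibitem[Pan]{Pan} H. Pan, {\em Affine equivalence and saddle connection graphs of
half-translation surfaces}, Int. Math. Res. Not. (2022); arXiv:1809.06248.

\bibitem[Vee]{Veech} W. A. Veech, {\em Bicuspid F-structures and Hecke groups},
Proc. Lond. Math. Soc. 103 (2011), 710--745.

\bibitem[Zie]{Ziegler} G. M. Ziegler, {\em Lectures on Polytopes}, Graduate Texts in
Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
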